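# The best constants in the decoupling of tail probabilities of U-statistics

Claude

*Autonomous unpublished manuscript*

Quadratic forms, U-statistics and polynomial chaoses are all sums of the type
$$U=\sum_{\mathbf i} f_{\mathbf i}(X_{i_1},\dots,X_{i_k}).$$
Here $n\ge k\ge2$, and $\mathbf i=(i_1,\dots,i_k)$ runs over the $k$-tuples of distinct elements of $[n]=\{1,\dots,n\}$. The variables $X_i$ are independent with values in a measurable space $S$, and the kernels $f_{\mathbf i}$ are measurable maps from $S^k$ to a separable real Banach space $B$. The kernels are called *symmetric* if $f_{\mathbf i}(x_1,\dots,x_k)$ is unchanged when the same permutation is applied to the indices and to the arguments.

Such a sum is usually studied through its decoupled version
$$D=\sum_{\mathbf i} f_{\mathbf i}(X^{(1)}_{i_1},\dots,X^{(k)}_{i_k}),$$
in which each argument is drawn from its own independent copy of $\{X_i\}$. De la Peña and Montgomery-Smith showed that there is a constant $C_k$, depending on $k$ alone, such that for all $t>0$
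$$P(\|U\|\ge C_kt)\le C_kP(\|D\|\ge t)\tag1$$
and, for symmetric kernels,
$$P(\|D\|\ge C_kt)\le C_kP(\|U\|\ge t).\tag2$$
They announced this in [6], with a proof for $k=2$, and proved the general case in [7].

The known constants are large, which limits the use of decoupling when the order grows (cf. [14]). The proof of (1) in [7] is an induction on $k$ and gives no explicit value. For expectations of convex functions, the counterparts of (1) and (2) are due to de la Peña [4], with constants $8$ and $4$ when $k=2$. For general $k$ the constants in [5, Theorem 3.1.1] are $k^{O(k^2)}$ and $k^{O(k)}$. O'Donnell and Zhao [16] record the bound $k^{O(k)}$ in (2) for multilinear polynomials, and point out that the constant inside the probability matters more than the one in front. Better constants are known under additional hypotheses. Kwapień [12] obtained $k^k$ and $k^k/k!$ in the convex inequalities for multilinear forms in symmetric variables, and [3] treats such forms in spaces of finite cotype.

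This paper determines the constants inside the probabilities exactly, for every $k$ and with no additional hypotheses. With the convention $0^0=1$, put
$$A_k=k^k+(k-1)\sum_{m=0}^{k-1}\binom km m^m|m-1|^{k-m-1},\qquad \kappa_k=\frac1{k!}\sum_{m=1}^k\binom km m^k .$$
Thus $A_2,A_3,A_4=7,53,655$ and $\kappa_2,\kappa_3,\kappa_4=3,9,85/3$. Stirling's formula gives $A_k^{1/k}\sim\gamma k$ and $\kappa_k^{1/k}\to e\gamma$, where $\gamma=\max_{0<x<1}((1-x)/x)^x=1.321\ldots$.

**Theorem 1.** *For all $t>0$,*
$$P(\|U\|\ge A_kt)\le 44\,k^{k+2}\,P(\|D\|\ge t),\tag3$$
*and, if the kernels are symmetric,*
$$P(\|D\|\ge \kappa_kt)\le 16\,k^2(2k)^k\,P(\|U\|\ge t).\tag4$$
*Under the same respective hypotheses, every convex nondecreasing $\Phi:[0,\infty)\to[0,\infty)$ satisfies*
$$E\Phi(\|U\|)\le E\Phi(A_k\|D\|),\qquad E\Phi(\|D\|)\le E\Phi(\kappa_k\|U\|).\tag5$$
*Each of these four inequalities fails if $A_k$ or $\kappa_k$ is replaced by a smaller positive number, whatever factor depending on $k$ is put in front of the right side. This is so even for i.i.d. variables and a single real symmetric kernel.*

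For large $k$ this leads to the best constant in the theorem of [6] as it was originally stated.

**Theorem 2.** *For $k\ge60$, the least constant in (1) is $C_k=A_k$. For all sufficiently large $k$, (2) also holds with this constant.*

A slight increase of $A_k$ reduces the factor in front of the probability to exponential size.

**Theorem 3.** *For all $t>0$ and $\varepsilon>0$,*
$$P(\|U\|\ge(1+\varepsilon)A_kt)\le\bigl(2\cdot49^k+4\cdot5^k\varepsilon^{-2}\bigr)P(\|D\|\ge t).\tag6$$
*In particular, the factor is at most $6\cdot49^k$ when $\varepsilon=3^{-k}$. Whatever constants are used inside the probabilities, the factor in (6) must be at least $2^{\lfloor k/2\rfloor}$, and the factor in (4) must be at least $k!$.*

So the factors in (4) and (6) have the correct orders, $k!\,e^{O(k)}$ and $e^{\Theta(k)}$. Two questions are left open. For $k<60$ we only place the least constant in (1) between $A_k$ and $\max(A_k,44k^{k+2})$. We also do not know whether an exponential factor is possible at $\varepsilon=0$.

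A quadratic example shows where the number $7$ comes from. Let the $X_i$ equal $1$ with small probability $\delta$ and $0$ otherwise, and let $f_{ij}(x,y)=(8xy-1)/(n(n-1))$. With probability $\delta^n$ all the variables equal $1$, and then $U=7$. The decoupled sum is close to $8\bar x\bar y-1$, where $\bar x,\bar y$ are the two sample means. If the two samples together contain at most $n$ ones, then $\bar x\bar y\le1/4$. Hence $|D|$ exceeds $1$ appreciably only with probability $O(\delta^{n+1})$.

Our proof starts from an exact formula, (8) below, which expresses $U$ through conditional expectations of copies of $D$. It combines the conditioning argument of [6, 7] with a random partition of the indices, a device familiar from [2] and [3]. Take the copies $\{X_i^{(r)}\}$ independent of $\{X_i\}$, and let $\mathcal G$ be the $\sigma$-field generated by all $k+1$ sequences. For $R\subset[k]$, let $f^R_{\mathbf i}$ be the value of $f_{\mathbf i}$ when its $r$th argument is $X_{i_r}$ for $r\in R$ and $X^{(r)}_{i_r}$ for $r\notin R$. For a real $n\times k$ matrix $\xi$ define
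$$H(\xi)=\sum_{\mathbf i}\sum_{R\subset[k]}f^R_{\mathbf i}\prod_{r\in R}\xi_{i_rr}\prod_{r\notin R}(1-\xi_{i_rr}).\tag7$$
Let $Q(p)$ be the value of $H$ when every row equals $p\in\mathbb R^k$. Then $Q$ is multi-affine, that is, affine in each coordinate, and $Q(1,\dots,1)=U$.

For nonempty $J\subset[k]$, let $c_1,\dots,c_n$ be independent, uniform on $J$, and independent of $\mathcal G$. Put $\xi^J_{ir}=1_{\{c_i=r\}}$ and $u_J=1_J/|J|\in\mathbb R^k$. Put also $\xi^\emptyset=0$ and $u_\emptyset=0$. Then $H(\xi^J)$ is the decoupled sum formed from the array
$$Y_i^{(r)}=\begin{cases}X_i&\text{if }\xi^J_{ir}=1,\\ X_i^{(r)}&\text{otherwise.}\end{cases}$$
Each $X_i$ occurs at most once in this array, so $H(\xi^J)$ has the law of $D$. The rows of $\xi^J$ are independent and the indices in $\mathbf i$ are distinct, so
$$T_J:=E(H(\xi^J)\mid\mathcal G)=Q(u_J).$$
This conditional expectation is a finite average, and no integrability is needed. Let
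$$a_m=(1-k)\,m^m(1-m)^{k-m-1},\qquad 0\le m\le k,$$
so that $a_k=k^k$ and $\sum_{J\subset[k]}|a_{|J|}|=A_k$. Lemma 1 gives
$$U=\sum_{J\subset[k]}a_{|J|}T_J,\tag8$$
and therefore
$$P(\|U\|\ge A_kt)\le\sum_{J\subset[k]}P(\|T_J\|\ge t).\tag9$$
This reduces (3) and (6) to tail bounds for the $T_J$. Lemma 2 will show that the constant $A_k$ cannot be improved.

**Lemma 1.** *Every multi-affine $Q:\mathbb R^k\to B$ satisfies $Q(1,\dots,1)=\sum_{J\subset[k]}a_{|J|}Q(u_J)$.*

*Proof.* It suffices to treat $Q(p)=\prod_{r\in R}p_r$. Put $j=|R|$ and
$$\varphi_m(x)=x^m(1-x)^{k-m}=\sum_{l=m}^k(-1)^{l-m}\binom{k-m}{l-m}x^l .$$
Then $a_m=\varphi_m'(m)+1_{\{m=0\}}$. The right side of the asserted identity is therefore
$$\sum_{m=j}^k\binom{k-j}{m-j}\frac{a_m}{m^{j}}=1_{\{j=0\}}+\sum_{l=\max(j,1)}^k l\binom{k-j}{l-j}\sum_{m=j}^l(-1)^{l-m}\binom{l-j}{m-j}m^{l-j-1}.$$
For $l>j$ the inner sum is a difference of order $l-j$ of a polynomial of degree $l-j-1$, so it vanishes. If $j\ge1$, the term $l=j$ equals $1$. In all cases the total is $1$. ∎

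Let $\Delta=\{p\in[0,1]^k:\sum p_r\le1\}$, and let $e_0,\dots,e_k$ be the elementary symmetric polynomials in $p$. The principle behind the next lemma, that the extrema of their linear combinations occur at points whose nonzero coordinates are equal, goes back to Keilson (see [11]).

**Lemma 2.** *Given $s_0,\dots,s_k\in[-1,1]$, there is $q=\sum_{j=0}^kb_je_j$ with $q(u_J)=s_{|J|}$ for all $J$ and $|q|\le1$ on $\Delta$.*

*Proof.* The number $e_j(u_J)$ depends only on $j$ and $|J|$. It vanishes for $j>|J|$ and not for $j=|J|$. The conditions on the $b_j$ thus form a solvable triangular system.

Among the points of $\Delta$ at which $q$ is maximal, choose $p$ with the fewest nonzero coordinates. Suppose that two nonzero coordinates $x,y$ are unequal. If they vary with $x+y$ fixed, $q$ has the form $b+b'xy$, and maximality forces $b'=0$. We can then make one of them zero without changing $q$, a contradiction.

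Suppose next that $p\ne0$ and $\sum p_r<1$. As a function of a nonzero coordinate, $q$ is affine with an interior maximum, hence constant. This gives the same contradiction. So $p=u_J$ for some $J$, and $q\le1$ on $\Delta$. The same argument applies to $-q$. ∎

To pass from $T_J$ to $D$ we need a quantitative form of the Paley–Zygmund argument of [13, Section 6.2] and [6, Lemma 2]. Estimates of this kind are standard (cf. [15, Theorem 10.23]), but the base of the exponential is important here. For real $m>2$ put $\lambda(m)=(m-1)^{m/(m-2)}$, and put $\lambda(2)=e^2$. This function is increasing, since $\log\lambda(1+e^{2s})=2s\coth s$, and $\lambda(m)/m\to1$ as $m\to\infty$. For integers $m\ge2$,
$$\lambda(m)^m\le4m^{m+2}.\tag{10}$$
This is immediate for $m=2,3$. For $m\ge4$ the left side is $(m-1)^{m+2}(m-1)^{4/(m-2)}\le(9/e)m^{m+2}$.

**Proposition 1.** *Let $m\ge2$, and let $c_1,\dots,c_n$ be independent discrete variables all of whose atoms have mass at least $1/m$. Let $h$ be a sum of $B$-valued functions, each depending on at most $d$ of the $c_i$. Then*
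$$P(\|h\|\ge\|Eh\|)\ge\tfrac14\lambda(m)^{-d}.$$

*Proof.* Choose a functional $x'$ of norm at most one with $x'(Eh)=\|Eh\|$, and put $g=x'(h-Eh)$. It suffices to bound $P(g\ge0)$ from below. The case $g=0$ is trivial, so we normalize $Eg^2=1$.

By [8, Theorem A.1], a probability measure on a finite set with smallest atom $\pi_*\le1/2$ satisfies $\operatorname{Ent}(F^2)\le\log\lambda(1/\pi_*)\operatorname{Var}F$ for all real $F$. Tensorization of entropy and the Hoeffding decomposition of $g$ give
$$Eg^2\log g^2\le\log\lambda(m)\sum_iE\operatorname{Var}_{c_i}g\le d\log\lambda(m).$$
Jensen's inequality for the measure $g^2dP$ gives $\log E|g|\ge-\frac12Eg^2\log g^2$. Hence
$$\lambda(m)^{-d/2}\le E|g|=2Eg_+\le2P(g\ge0)^{1/2}.\qquad∎$$

*Proof of Theorem 1.* Let $m=|J|$. If $m\le1$, then $T_J$ has the law of $D$. If $m\ge2$, each term of $H(\xi^J)$ depends on at most $m$ of the $c_i$. Apply Proposition 1 given $\mathcal G$ and integrate over $\{\|T_J\|\ge t\}$. By (10), in all cases
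$$P(\|T_J\|\ge t)\le16k^{m+2}P(\|D\|\ge t).$$
The sum of these factors over $J$ is $16k^2(k+1)^k\le44k^{k+2}$. Thus (9) gives (3). The first inequality in (5) follows from (8) and Jensen's inequality.

For (4) we follow [7, Section 5] and keep track of the constants. The Mazur–Orlicz formula, an instance of inclusion–exclusion, says that the coefficient of $p_1\cdots p_k$ in a homogeneous polynomial $\Psi$ of degree $k$ on $\mathbb R^k$ is
$$\sum_{\emptyset\ne J\subset[k]}(-1)^{k-|J|}|J|^k\,\Psi(u_J).\tag{11}$$
Take
$$\Psi(p)=\sum_{\mathbf i}\ \sum_{j_1,\dots,j_k\in[k]}p_{j_1}\cdots p_{j_k}f_{\mathbf i}(X_{i_1}^{(j_1)},\dots,X_{i_k}^{(j_k)}).$$
For symmetric kernels the coefficient is $k!D$. So $D/\kappa_k$ is a convex combination, with nonrandom weights, of the vectors $(-1)^{k-|J|}\Psi(u_J)$.

Let the $c_i$ be i.i.d. with a law $p$ on $[k]$, independently of $\mathcal G$. Let $U_c$ be the sum $U$ formed from the variables $X_i^{(c_i)}$. Then $U_c$ has the law of $U$, and $E(U_c\mid\mathcal G)=\Psi(p)$. Jensen's inequality now gives the second half of (5). Proposition 1 with $m=d=k$ gives
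$$P(\|\Psi(u_J)\|\ge t)\le16k^{k+2}P(\|U\|\ge t),$$
and summing over $J$ proves (4).

We next show that $A_k$ is optimal. Take $q$ from Lemma 2 with $s_m=\operatorname{sgn}a_m$. By Lemma 1, $q(1,\dots,1)=A_k$. Let $P(X_i=1)=\delta=1-P(X_i=0)$ and $f_{\mathbf i}=q/(n)_k$, where $(n)_k=n(n-1)\cdots(n-k+1)$. Then $D$ is the average of $q(X^{(1)}_{i_1},\dots,X^{(k)}_{i_k})$ over the tuples of distinct indices. Since $q$ is multi-affine, the average over all $n^k$ tuples is the value of $q$ at the vector of the $k$ sample means. The two averages differ by at most
$$\eta_n=2\bigl(1-(n)_k/n^k\bigr)\max_{\{0,1\}^k}|q|,$$
which tends to $0$ as $n\to\infty$. The vector of sample means lies in $\Delta$ unless more than $n$ of the $kn$ variables equal $1$. Therefore
$$P(U=A_k)\ge\delta^n,\qquad P(|D|>1+\eta_n)\le2^{kn}\delta^{n+1}.$$
Given $0<A<A_k$, fix $n$ with $A(1+\eta_n)<A_k$ and let $\delta\to0$. The choice $t=A_k/A$ shows that (3) fails with $A$ in place of $A_k$, for any factor. Since $D$ is bounded uniformly in $\delta$, the function $\Phi(s)=(s-A(1+\eta_n))_+$ does the same for (5).

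For $\kappa_k$, take $q=\sum b_je_j$ from Lemma 2 with $s_m=(-1)^{k-m}$. Let $\Lambda$ be the symmetric $k$-linear form on $\mathbb R^k$ with
$$\Lambda(p,\dots,p)=\sum_j b_je_j(p)e_1(p)^{k-j}.$$
On probability vectors this polynomial equals $q$, so its modulus is at most $1$ there. By (11), $\Lambda(v_1,\dots,v_k)=\kappa_k$, where $v_1,\dots,v_k$ is the standard basis.

Let the $X_i$ be uniform on this basis and let $f_{\mathbf i}=\Lambda/(n)_k$. Comparing averages as before, we find that $|U|\le1+\eta_n'$ always, where $\eta_n'\to0$. With positive probability $X_i^{(r)}=v_r$ for all $i$ and $r$, and then $D=\kappa_k$. Now replace $\kappa_k$ by $A<\kappa_k$ in (4) and (5). For large $n$, the choices $t=\kappa_k/A$ and $\Phi(s)=(s-A(1+\eta'_n))_+$ make the right sides zero and the left sides positive. ∎

The form $\Lambda$ also answers a question of Janson [9, Problem 7.2]. If $S$ is finite with $|S|\ge k$, every exchangeable law on $S^k$ equals $\int\nu^{\otimes k}d\mu(\nu)$ for some signed measure $\mu$ on the probability measures on $S$. Janson asked for the best general bound on the total variation of $\mu$. It is $\kappa_k$. For the upper bound, apply (11) to $(\sum_r p_r\delta_{x_r})^{\otimes k}$ and average over $(x_1,\dots,x_k)$. For the lower bound, identify $k$ points of $S$ with $v_1,\dots,v_k$ and send any other points to $v_1$. The integral of $\Lambda$ against the law of a random ordering of these $k$ points is $\kappa_k$, while its integral against each $\nu^{\otimes k}$ has modulus at most $1$.

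*Proof of Theorem 2.* For $k\ge20$, choose an integer $j$ with $x=j/k\in[1/5,1/4]$, and put $m=k-j$. Then
$$|a_m|=m^k\,\frac{k-1}{m-1}\Bigl(1-\frac1m\Bigr)^j\ge m^k\Bigl(1+\frac jm\Bigr)\Bigl(1-\frac jm\Bigr)\ge\frac89m^k.$$
Since $j$ is the mode of the binomial law with parameters $k$ and $x$, we have $\binom kjx^j(1-x)^{k-j}\ge1/(k+1)$. The function $x\log((1-x)/x)$ is concave and is at least $\frac14\log3$ at both ends of $[1/5,1/4]$. Hence
$$A_k\ge\frac89\binom kj(1-x)^kk^k\ge\frac{8}{9(k+1)}\,3^{k/4}k^k.\tag{12}$$
The inequality $3^{k/4}\ge50k^2(k+1)$ holds at $k=60$, and by induction for all larger $k$. For these $k$ we get $A_k\ge44k^{k+2}$, so (3) implies (1) with $C_k=A_k$. Theorem 1 excludes every smaller constant.

For (2) we use the Remez inequality [1, Section 5.1]: if $q$ is a real polynomial of degree at most $k$, and $I'$ is a subset of positive measure of an interval $I$, then $\sup_I|q|\le(4|I|/|I'|)^k\sup_{I'}|q|$.

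Let $K$ be the simplex of probability vectors in $\mathbb R^k$ whose coordinates are all at least $9/(10k)$. Condition on $\mathcal G$, suppose $D\ne0$, and put $q=x'\circ\Psi$, where $x'$ is a norming functional for $D$. By (11), $|q(u_J)|\ge\|D\|/\kappa_k$ for some nonempty $J$. The first tenth of the segment from $u_{[k]}$ to $u_J$ lies in $K$. So a point $w$ maximizing $|q|$ on $K$ satisfies $|q(w)|\ge40^{-k}\|D\|/\kappa_k$.

By the Remez inequality again, $|q|\ge41^{-k}|q(w)|$ on at least nine tenths of every segment issuing from $w$. Integration in polar coordinates about $w$ shows that this inequality holds on at least a fraction $(9/10)^{k-1}$ of the volume of $K$.

Now choose $p$ uniformly in $K$, independently of $\mathcal G$, and given $p$ let the $c_i$ be i.i.d. with law $p$. The sum $U_c$ still has the law of $U$. Proposition 1, applied given $p$ and $\mathcal G$, yields
$$P(\|D\|\ge1640^k\kappa_kt)\le4\Bigl(\frac{10}9\,\lambda\Bigl(\frac{10k}9\Bigr)\Bigr)^kP(\|U\|\ge t).$$
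We have $\kappa_k\le(2e)^k$, $\lambda(m)/m\to1$ and $(10/9)^2<3^{1/4}$. By (12), both constants in the last display are below $A_k$ for large $k$. ∎

The loss of about $k^k$ in Proposition 1 is caused by a few coordinates of large influence. To prove Theorem 3 we treat these coordinates separately, by means of three more lemmas.

Fix $J$ with $|J|=m\ge1$, and let the $c_i$ again be uniform on $J$. Set the columns of $\xi$ outside $J$ equal to zero. A *matching* is a set $\alpha=\{(i_r,r):r\in R\}$, where $R\subset J$ may be empty and the $i_r$ are distinct. We call $R$ its columns and the $i_r$ its rows. Write $\xi^\alpha=\prod_{(i,r)\in\alpha}\xi_{ir}$, and let $\partial_\alpha$ be the corresponding mixed partial derivative. By (7), $H$ is a linear combination of the $\xi^\alpha$. For any such combination $g$, the polynomial $\partial_\alpha g$ involves no variable in the rows or columns of $\alpha$. All polynomials below are evaluated at $\xi^J$ after differentiation.

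The first lemma is a version of the hypercontractive inequality for global functions of Keevash, Lifshitz, Long and Minzer [10]. We include a proof in the form needed here.

**Lemma 3.** *Let $g$ be a real linear combination of the $\xi^\alpha$ with $|\alpha|\le d$, and let $M=\max_\alpha\|\partial_\alpha g\|_2$. Then $Eg^4\le28^dM^2Eg^2$.*

*Proof.* Let $E_i$ denote averaging over $c_i$. Put $L_i=\mathrm{Id}-E_i$, $L_I=\prod_{i\in I}L_i$ and $N=\prod_i(E_i+\frac12L_i)$. We claim that every Hilbert space valued function $F$ of $c_1,\dots,c_n$ satisfies
$$E|NF|^4\le\sum_{I\subset[n]}\Bigl(\frac3{16}\Bigr)^{|I|}E\Bigl[E\bigl(|L_IF|^2\mid c_I\bigr)^2\Bigr],\qquad c_I=(c_i)_{i\in I}.\tag{13}$$
For a vector $a$ and a mean-zero $Z$,
$$\begin{aligned}E|a+\tfrac12Z|^4&\le|a|^4+\tfrac32|a|^2E|Z|^2+\tfrac12|a|E|Z|^3+\tfrac1{16}E|Z|^4\\&\le(E|a+Z|^2)^2+\tfrac3{16}E|Z|^4,\end{aligned}$$
because $\frac12|a||Z|^3\le\frac12|a|^2|Z|^2+\frac18|Z|^4$. This is (13) for $n=1$. If $N'$ is the product of the first $n-1$ factors of $N$, it also gives
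$$E|NF|^4\le E\bigl[(E_n|N'F|^2)^2\bigr]+\tfrac3{16}E|N'L_nF|^4.$$
Apply the induction hypothesis to the first term, regarding $F$ as a function of $c_1,\dots,c_{n-1}$ with values in the $L_2$ space of $c_n$. Apply it to the second term with $c_n$ fixed. These produce the terms of (13) with $n\notin I$ and $n\in I$ respectively, which proves the claim.

Let $g=\sum_{|V|\le d}g_V$ be the Hoeffding decomposition and take $F=\sum2^{|V|}g_V$, so that $NF=g$. The $g_V$ with $V\supset I$ are orthogonal given $c_I$. Hence
$$E((L_IF)^2\mid c_I)\le4^dE((L_Ig)^2\mid c_I).$$
Since $g$ is affine in each row of $\xi$,
$$L_Ig=\sum_{\alpha\text{ with rows }I}\ \partial_\alpha g\prod_{(i,r)\in\alpha}\Bigl(\xi^J_{ir}-\frac1m\Bigr).$$
Here $\partial_\alpha g$ does not depend on $c_I$, and $\sum_{r\in J}|\xi^J_{ir}-1/m|\le2$. So $E((L_Ig)^2\mid c_I)\le4^{|I|}M^2$, and (13) gives
$$Eg^4\le16^dM^2\sum_I(3/4)^{|I|}E(L_Ig)^2=16^dM^2\sum_V(7/4)^{|V|}Eg_V^2\le28^dM^2Eg^2.\qquad∎$$

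With an unspecified constant, the next lemma is a special case of (1). The second moment method gives the constant we need.

**Lemma 4.** *Let $\Gamma_{\mathbf i}\subset S^j$ be measurable sets indexed by $j$-tuples of distinct indices. Then*
$$P\bigl(\exists\,\mathbf i:(X_{i_1},\dots,X_{i_j})\in\Gamma_{\mathbf i}\bigr)\le2^jP\bigl(\exists\,\mathbf i:(X^{(1)}_{i_1},\dots,X^{(j)}_{i_j})\in\Gamma_{\mathbf i}\bigr).$$

*Proof.* Let $\rho$ be the probability on the left, and assume $\rho>0$. On that event, let $\tau$ be the lexicographically first tuple that realizes it. Integrating out the other variables, define
$$g_{\mathbf i}(x_1,\dots,x_j)=P(\tau=\mathbf i\mid X_{i_1}=x_1,\dots,X_{i_j}=x_j).$$
This function vanishes off $\Gamma_{\mathbf i}$. The sum $W=\sum_{\mathbf i}g_{\mathbf i}(X^{(1)}_{i_1},\dots,X^{(j)}_{i_j})$ has mean $\rho$.

Suppose that $\mathbf i$ and $\mathbf i'$ agree exactly at the places in $V\subset[j]$, and let $\mathbf v$ be their common restriction to $V$. Their terms in $W$ are independent given the variables they share. The product of these terms therefore has expectation
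$$E\bigl[P(\tau=\mathbf i\mid X_{\mathbf v})\,P(\tau=\mathbf i'\mid X_{\mathbf v})\bigr].$$
For fixed $V$, the sum over all such pairs is at most
$$\sum_{\mathbf v}E\bigl[P(\tau|_V=\mathbf v\mid X_{\mathbf v})^2\bigr]\le\sum_{\mathbf v}P(\tau|_V=\mathbf v)=\rho.$$
Thus $EW^2\le2^j\rho$, and $P(W>0)\ge(EW)^2/EW^2\ge2^{-j}\rho$. ∎

For $R\subset J$, let $\Omega_R$ be the event that some matching $\alpha$ with columns $R$ satisfies
$$\|\partial_\alpha H(\xi^J)\|\ge2^{|R|}t\quad\text{and}\quad c_i\in R\text{ for every row }i\text{ of }\alpha .$$
In particular, $\Omega_\emptyset=\{\|H(\xi^J)\|\ge t\}$.

**Lemma 5.** $P(\Omega_R)\le4^{|R|}P(\|D\|\ge t)$.

*Proof.* We may assume $j=|R|\ge1$. Fix $c$ and put $I=\{i:c_i\in R\}$. The sequences $X^{(r)}$ for $r\in R$ and $Y^{(r)}$ for $r\notin R$ form an array of $k$ independent copies of $\{X_i\}$. This array is independent of $(X_i)_{i\in I}$.

For $\alpha=\{(i_r,r):r\in R\}$, the vector $\partial_\alpha H(\xi^J)$ is a mixed difference of the decoupled sum formed from this array. More precisely, it is the alternating sum of the $2^j$ values obtained by giving each entry $(i_r,r)$ the value $X_{i_r}$ or $X^{(r)}_{i_r}$. Each term of a decoupled sum uses just one entry of each column. So this difference does not depend on the other entries of the columns in $R$.

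Condition on the array and apply Lemma 4 to $(X_i)_{i\in I}$. We obtain $P(\Omega_R\mid c)\le2^jP(\Omega'\mid c)$. Here $\Omega'$ is defined like $\Omega_R$, except that in each difference $X_{i_r}$ is replaced by $\tilde X^{(r)}_{i_r}$, where the $\tilde X^{(r)}$ are new independent copies of $\{X_i\}$.

For each $i\in[n]$ and $r\in R$, toss a fair coin to decide whether entry $(i,r)$ of the array is $X_i^{(r)}$ or $\tilde X_i^{(r)}$. The resulting decoupled sum $D'$ has the law of $D$. Fix the samples so that $\Omega'$ occurs, choose a matching $\alpha$ that realizes it, and fix the coins outside $\alpha$. The $2^j$ remaining outcomes give values of $D'$ whose alternating sum has norm at least $2^jt$. One of these values has norm at least $t$. Hence $P(\Omega'\mid c)\le2^jP(\|D\|\ge t)$. ∎

*Proof of Theorem 3.* Fix $J$ with $|J|=m\ge1$. Condition on $\mathcal G$ and suppose that $\|T_J\|\ge(1+\varepsilon)t$. Let $x'$ be a norming functional for $T_J$. Put $h=x'\circ H$ and $M=\max_\alpha\|\partial_\alpha h\|_2$, where moments are taken over $c$ only.

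If $M\le2^{m+1}t$, then
$$\varepsilon t\le E(h-t)_+\le\|h\|_2\,P(h\ge t\mid\mathcal G)^{1/2},$$
so $P(\Omega_\emptyset\mid\mathcal G)\ge4^{-m-1}\varepsilon^2$.

If $M>2^{m+1}t$, take $g=\partial_\alpha h$ with $\|g\|_2=M$. Let $R$ be the set of columns of $\alpha$, and put $j=|R|$. Every nonzero derivative of $g$ is a derivative of $h$, so Lemma 3 gives $Eg^4\le28^{m-j}M^4$. By the Paley–Zygmund inequality, $|g|\ge M/2\ge2^jt$ with probability at least $\frac9{16}28^{j-m}$. This event is independent of the $c_i$ in the rows of $\alpha$. Those all belong to $R$ with probability $(j/m)^j\ge e^{-m/e}\ge(2/3)^m$. Thus
$$P(\Omega_R\mid\mathcal G)\ge\tfrac12(2/3)^m28^{j-m}.$$

The two cases together show that
$$1_{\{\|T_J\|\ge(1+\varepsilon)t\}}\le\frac{4^{m+1}}{\varepsilon^2}P(\Omega_\emptyset\mid\mathcal G)+2\Bigl(\frac32\Bigr)^m\sum_{R\subset J}28^{m-|R|}P(\Omega_R\mid\mathcal G).$$
Taking expectations and using Lemma 5, we get
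$$P(\|T_J\|\ge(1+\varepsilon)t)\le(4^{m+1}\varepsilon^{-2}+2\cdot48^m)\,P(\|D\|\ge t).$$
This also holds for $J=\emptyset$, since $T_\emptyset=D$. Summing over $J$ and applying (9) at $(1+\varepsilon)t$ proves (6).

For the two lower bounds, take $n=k$ and let $t\to0$. First let the $X_i$ be independent symmetric signs. Put $f_{\mathbf i}(x)=x_1\cdots x_k$ if $\{i_{2l-1},i_{2l}\}=\{2l-1,2l\}$ for all $l\le k/2$, and $f_{\mathbf i}=0$ otherwise. Then $U$ never vanishes. Up to sign, $D$ is a product of $\lfloor k/2\rfloor$ independent factors, each a sum of two independent signs. So $P(D\ne0)=2^{-\lfloor k/2\rfloor}$, which gives the bound for (6).

For (4), let $P(X_i=1)=\delta=1-P(X_i=0)$, and let $f_{\mathbf i}(x)=x_1\cdots x_k$ for every $\mathbf i$. Then $P(U\ne0)=\delta^k$. The sum $D$ is the permanent of the matrix $(X_i^{(r)})$, so $P(D\ne0)=(k!+o(1))\delta^k$ as $\delta\to0$. ∎
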